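\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
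\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}

\title{The Howlett--Isaacs theorem over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Howlett and Isaacs proved that a finite group is solvable if one of its complex twisted group algebras has only one simple module. We determine all fields $K$ over which this remains true. It fails precisely when $K$ contains $\FF_{25}$ and has a non-square, and $A_6$ is the only non-abelian composition factor that can occur. As a consequence, every finite group with a simple twisted group algebra over some field is solvable. These results follow from a theorem on Brauer characters over a normal subgroup which form one orbit under group and field automorphisms. It contains theorems of Navarro--Rizo, Navarro--Späth--Tiep and Sambale, and its proof closes a gap in the treatment of fully ramified $5$-Brauer characters.
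\end{abstract}

\section{Introduction}

Let $Z$ be a normal subgroup of a finite group $G$. A $G$-invariant character $\lambda\in\Irr(Z)$ is \emph{fully ramified} if only one irreducible character of $G$ lies over it. Equivalently, the associated complex twisted group algebra of $G/Z$ has a unique simple module. Confirming a conjecture of Iwahori--Matsumoto~\cite{IM}, Howlett--Isaacs~\cite{HI} deduced from the classification of finite simple groups (CFSG) that $G/Z$ is then solvable.

This theorem has been extended in two directions. Navarro--Rizo~\cite[Theorem~A]{NR}, building on Higgs~\cite{Higgs}, only assume that the characters over $\lambda$ are conjugate under automorphisms. Navarro--Späth--Tiep~\cite[Theorem~A]{NST} replace $\CC$ by an algebraically closed field of characteristic $p\ne5$. For $p=5$ they showed that a minimal counterexample is built from copies of $6.A_6$, and this case is the subject of Sambale's paper~\cite{Sambale}. The related blocks with one simple module, or with one orbit of simple modules, were recently studied in \cite{ZZ,JZZ}.

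Over a field which is not algebraically closed, having a unique simple module is a much weaker condition, since a field extension may split this module into many non-isomorphic ones. Our main result answers the solvability question for every field. It turns out that the exception suspected in \cite{NST} does occur, for instance over $\FF_{25}$.

\begin{Thm}\label{mainfield}
Let $K$ be a field.
\begin{enumerate}[(i)]
\item If a twisted group algebra of a finite group $G$ over $K$ has only one simple module up to isomorphism, then every non-abelian composition factor of $G$ is isomorphic to $A_6$.
\item A non-solvable group with this property exists if and only if $K$ contains $\FF_{25}$ and some element of $K$ is not a square. In this case one can take $G=A_6\rtimes C_4$.
\end{enumerate}
\end{Thm}

The non-solvable examples are never semisimple, and we obtain a statement without exceptions.

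\begin{Cor}\label{mainsimple}
If a twisted group algebra of a finite group $G$ over an arbitrary field is a simple ring, then $G$ is solvable.
\end{Cor}

Theorem~\ref{mainfield} rests on a result over an algebraically closed field $k$ of characteristic $p\ge0$. We identify $\IBr(G)$ with the set of isomorphism classes of simple $kG$-modules, so that $\IBr(G)=\Irr(G)$ if $k=\CC$. The group $\Aut(G)\times\Aut(k)$ acts on the ring $kG$ and hence on $\IBr(G)$.

\begin{Thm}\label{mainorbit}
Let $Z\unlhd G$ and let $\lambda\in\IBr(Z)$ be $G$-invariant. Suppose that the stabilizer of $(Z,\lambda)$ in $\Aut(G)\times\Aut(k)$ acts transitively on $\IBr(G|\lambda)$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $G/Z$ is solvable.
\item $p=5$, every non-abelian composition factor of $G/Z$ is isomorphic to $A_6$, and $|\IBr(G|\lambda)|$ is even.
\end{enumerate}
\end{Thm}

The second case occurs for $G=6.A_6$. For $k=\CC$ we recover the Navarro--Rizo theorem, and we also see that $G/Z$ is solvable whenever the constituents of $\lambda^G$ are Galois conjugate. For $|\IBr(G|\lambda)|=1$ we recover \cite[Theorem~A]{NST} and \cite[Theorem~1]{Sambale}. None of these theorems is used in the proof. This matters for $p=5$: one step of the argument in the arXiv version of \cite{Sambale} from May 2023 is justified only if there is a single component. We explain the difficulty in Section~\ref{secA6} and resolve it by a different argument. The weaker hypothesis that the characters over $\lambda$ merely have equal degrees is not treated here.

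The strategy is to translate the hypothesis into a condition on one Sylow subgroup at a time. This condition is inherited by enough sections of $G$ that no Brauer characters of simple groups are needed for Theorem~\ref{mainorbit}. As in \cite{HI}, the CFSG enters through Schur multipliers and subgroups of prime power index. The composition factors are determined in the next section, Theorem~\ref{mainorbit} is proved in Section~\ref{secA6}, and the last section deals with arbitrary fields.

\section{Uniform twisted group algebras}

A \emph{twisted group algebra} of a finite group $G$ is a graded algebra $A=\bigoplus_{g\in G}A_g$ such that every $A_g$ is spanned by one unit. Until Section~\ref{secfields} the ground field is $k$. For $H\le G$ we put $A[H]:=\bigoplus_{h\in H}A_h$, and $l(A)$ denotes the number of isomorphism classes of simple $A$-modules.

A homogeneous unit has finite order if and only if its determinant on $A$ is a root of unity. Hence these units form a group $\widehat G$, which is a central extension of $G$ by the group $\mu$ of roots of unity in $k$. We write $\widehat H$ for the preimage of $H$.

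Throughout this section, $q\ne p$ is a prime and $Q$ is a Sylow $q$-subgroup of $G$. Recall that $A[Q]$ is semisimple and that its simple modules have $q$-power dimension.

A \emph{symmetry} of $A$ is a ring automorphism which permutes the components $A_g$. It induces automorphisms of $k=A_1$, of $\widehat G$ and of $G$. It also permutes the $A$-modules and preserves their dimensions. Let $\Sigma$ be the group of all symmetries and let $\Sigma_Q$ be the stabilizer of $Q$. The conjugations by homogeneous units form a normal subgroup of $\Sigma$ and define an action of $G$ on $A$. A subgroup of $G$ is called \emph{invariant} if it is stable under $\Sigma$. Invariant subgroups are normal, and minimal non-trivial ones are characteristically simple.

We call $A$ \emph{uniform} if $\Sigma$ is transitive on the simple $A$-modules, and $q$-\emph{uniform} if $\Sigma_Q$ is transitive on the simple $A[Q]$-modules. In characteristic $0$ the first lemma goes back to DeMeyer--Janusz~\cite{DJ} and Higgs (see \cite[Theorem~2.2]{NR}).

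\begin{Lem}\label{lemsylow}
If $\Gamma\le\Sigma_Q$ is transitive on the simple $A$-modules, then $\Gamma$ is transitive on the simple $A[Q]$-modules and $l(A[Q])=l(A)_q$. In particular, a uniform algebra is $q$-uniform for every prime $q\ne p$.
\end{Lem}
\begin{proof}
Let $l:=l(A)$. The simple $A$-modules have a common dimension $d$, and their projective covers $P_1,\ldots,P_l$ have a common dimension $f$. Hence $d\mid f$ and $|G|=ldf$.

Let $W$ be a simple $A[Q]$-module of dimension $w$ whose $\Gamma$-orbit has length $n$. Since $W$ induces to a projective $A$-module, $f$ divides $w|G:Q|$. Thus $d_q\le f_q\le w$. The sum of the $n$ conjugates of $W$ induces to a $\Gamma$-stable projective module, that is, to a multiple of $P_1\oplus\ldots\oplus P_l$. Therefore $l_qf_q$ divides $nw$, and
\[|Q|=l_qf_qd_q\le nwd_q\le nw^2\le\dim A[Q]=|Q|.\]
It follows that every simple $A[Q]$-module is conjugate to $W$, that $d_q=f_q=w$, and that $n=l_q$. The last claim follows from the Frattini argument, because $G$ fixes all simple $A$-modules.
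\end{proof}

We use Clifford theory in the following form (see \cite{Dade}). Let $R$ be a finite-dimensional $k$-algebra graded by a finite group $X$ such that every component contains a unit. Let $V$ be a simple $R_1$-module with annihilator $I$ and stabilizer $X_V$. The algebra $\bigoplus_{x\in X_V}R_x/IR_x$ has identity component $\End_k(V)$, and the centralizer $R_V$ of this component is a twisted group algebra of $X_V$. For $Y\le X$, the simple $R[Y]$-modules over $V$ correspond bijectively to the simple $R_V[Y\cap X_V]$-modules.

This construction involves no choices. So a ring automorphism of $R$ which preserves $k$, permutes the components and fixes $V$ induces a symmetry of $R_V$, compatibly with the correspondence. We mostly apply this to $R=A$, graded by a quotient $G/M$.

\begin{Lem}\label{lemred}
Let $M\le G$ be invariant, and let $V$ be a simple $A[M]$-module with stabilizer $T\le G$. If $A$ is $q$-uniform, the following holds:
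\begin{enumerate}[(i)]
\item\label{redsub} $A[M]$ and $A[\N_G(Q\cap M)]$ are $q$-uniform.
\item\label{redq} If $M$ is a $q$-group, then $|G:T|$ is a power of $q$ and the twisted group algebra $A_V$ of $T/M$ is $q$-uniform.
\item\label{redcop} If $M$ is a $q'$-group, then $G/M$ has a $q$-uniform twisted group algebra $B$ with $B[QM/M]\cong A[Q]$.
\end{enumerate}
If $A$ is uniform, then $A_V$ is uniform and $l(A_V)$ divides $l(A)$.
\end{Lem}
\begin{proof}
(i) The sum of a $\Sigma_Q$-orbit of primitive central idempotents of $A[Q\cap M]$ is a $\Sigma_Q$-stable central idempotent of $A[Q]$, so it equals $1$. This proves the first claim. The second holds because $\N_G(Q\cap M)$ contains $Q$ and is stable under $\Sigma_Q$.

(ii) By (i), the simple $A[M]$-modules form one $\Sigma$-orbit. They have equal dimensions, so their number is a power of $q$. The $G$-orbits on them have equal lengths, and thus $|G:T|$ is a power of $q$. Hence $G=QT$ and $Q\cap T$ is a Sylow $q$-subgroup of $T$. Any two simple $A[Q]$-modules over $V$ are conjugate under some $s\in\Sigma_Q$. By Clifford's theorem, we can modify $s$ by an element of $Q$ so that it fixes $V$. Then $s$ stabilizes $Q\cap T$, and the claim follows.

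(iii) Let $\mu_q$ be the group of $q$-elements of $\mu$. By the Schur--Zassenhaus theorem, $\widehat M=\mu_q\times L$, where $L$ consists of the $q'$-elements. In particular, $L$ is $\Sigma$-stable. The central extension $\widehat G/L$ of $G/M$ by $\mu_q$ defines a twisted group algebra $B:=k\otimes_{k\mu_q}k[\widehat G/L]$, on which $\Sigma$ acts diagonally by symmetries. The $q$-elements of $\widehat Q$ form a subgroup which maps isomorphically onto the preimage of $QM/M$ in $\widehat G/L$. This yields a $\Sigma_Q$-equivariant isomorphism $A[Q]\cong B[QM/M]$.

Finally, let $A$ be uniform. As in (ii), two simple $A$-modules over $V$ are conjugate under a symmetry fixing $V$. So $A_V$ is uniform. Partition the simple $A$-modules according to the $G$-orbit of simple $A[M]$-modules below them. Then $\Sigma$ permutes the parts transitively, and one of them has size $l(A_V)$.
\end{proof}

Let $\HH_2(S)$ denote the Schur multiplier of a group $S$. If $S\le G$ is non-abelian simple, then the commutator subgroup $E$ of $\widehat S$ is a finite perfect central extension of $S$ which spans $A[S]$. Its center $\Z(E)=E\cap\mu$ is a quotient of $\HH_2(S)$. The divisibility statement in the next lemma follows the idea of \cite[Theorem~3.3]{NR}.

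\begin{Lem}\label{lemsocle}
Let $A$ be $q$-uniform. Let $S_1\times\ldots\times S_m$ be an invariant subgroup with non-abelian simple factors, and suppose that $q$ divides the order of $S:=S_1$. Then $q$ divides $|\Z(E)|$, where $E:=\widehat S'$. Moreover, $A[Q]$ is not commutative and $(S,q)\ne(\PSU(4,2),2)$.
\end{Lem}
\begin{proof}
By Lemma~\ref{lemred}\eqref{redsub}, we may assume that $G=S_1\times\ldots\times S_m$. The groups $\widehat{S_i}'$ commute by the three subgroups lemma. Hence $A=\bigotimes A[S_i]$ and $A[Q]=\bigotimes A[Q_i]$, where $Q_i:=Q\cap S_i$.

Say that primitive central idempotents $e\in A[Q_i]$ and $e'\in A[Q_j]$ have the same \emph{type} if some ring isomorphism $A[S_i]\to A[S_j]$ maps components to components, $Q_i$ to $Q_j$, and $e$ to $e'$. For a primitive central idempotent $e_1\cdots e_m$ of $A[Q]$, the multiset of types of the $e_i$ is preserved by $\Sigma_Q$. So this multiset does not depend on the idempotent. Varying $e_1$ alone, we see that $A[S]$ is $q$-uniform. Thus we may assume that $G=S$.

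Let $Q^*$ be the unique Sylow $q$-subgroup of $E\cap\widehat Q$. It is $\Sigma_Q$-stable and spans $A[Q]$. If $q\nmid|\Z(E)|$, then $A[Q]=kQ^*$ and the trivial module is fixed by $\Sigma_Q$. This is impossible as $Q\ne1$. Hence $q$ divides $|E'\cap\Z(E)|$, and $Q^*$ is non-abelian by a standard transfer argument.

Suppose that $S=\PSU(4,2)$ and $q=2$. Then $E\cong\Sp(4,3)$ and $Q^*\cong Q_8\wr C_2$. The irreducible characters of $Q^*$ which are non-trivial on $\Z(E)$ are induced from $\rho\times\nu$, where $\rho,\nu\in\Irr(Q_8)$ have degrees $2$ and $1$. There are four of them, and they are rational-valued. Therefore $\Sigma_Q$ acts on the four simple $A[Q]$-modules through $\N_{\Aut(S)}(Q)/Q$. Since $|\Out(S)|=2$, the order of this group is not divisible by $4$. So the action is not transitive.
\end{proof}

If $T\le G$ and $X$ is subnormal in $G$, then $|X:X\cap T|$ divides $|G:T|$. Consequently, if $T$ has $q$-power index, then every composition factor of $G$ without proper subgroups of $q$-power index is also a composition factor of $T$.

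\begin{Prop}\label{propfactor}
Let $A$ be $q$-uniform. Let $S$ be a non-abelian composition factor of $G$ of order divisible by $q$ which has no proper subgroup of $q$-power index. Then $q$ divides $|\HH_2(S)|$, the algebra $A[Q]$ is not commutative, and $(S,q)\ne(\PSU(4,2),2)$.
\end{Prop}
\begin{proof}
We argue by induction on $|G|$. Let $M$ be a minimal invariant subgroup. If $M$ is a direct power of $S$, Lemma~\ref{lemsocle} applies. Otherwise $S$ is a composition factor of $G/M$, and there are three cases.

If $M$ is a $q'$-group, we pass to $G/M$ by Lemma~\ref{lemred}\eqref{redcop}. If $M$ is a $q$-group, we pass to $T/M$ by Lemma~\ref{lemred}\eqref{redq}. Here $S$ is a composition factor of $T/M$, and $A_V[(Q\cap T)/M]$ is a subalgebra of a quotient of $A[Q\cap T]$. In the remaining case, $M$ is non-abelian and $\N_G(Q\cap M)$ is a proper subgroup containing $Q$. It covers $G/M$ by the Frattini argument, and we use Lemma~\ref{lemred}\eqref{redsub}.
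\end{proof}

Call a prime divisor $r$ of the order of a non-abelian simple group $S$ \emph{free} if $r\nmid|\HH_2(S)|$ and $S$ has no proper subgroup of $r$-power index. We need a variant of \cite[Theorem~2.1]{HI} with two primes, since one of them may be the characteristic.

\begin{Lem}\label{lemfree}
A non-abelian simple group $S$ has at least two free primes, with the following exceptions. For $A_5$ and $\PSL(2,7)$ the only free prime is $3$. For $A_6$, $A_7$ and $\PSU(4,2)$ it is $5$.
\end{Lem}
\begin{proof}
The Schur multipliers are listed in \cite{Atlas}. By Guralnick~\cite[Theorem~1]{Guralnick}, if $S$ has a proper subgroup of prime power index $i$, then $(S,i)$ is one of
\[(A_n,n),\quad\Bigl(\PSL(n,s),\frac{s^n-1}{s-1}\Bigr),\quad(\PSL(2,11),11),\quad(M_{11},11),\quad(M_{23},23),\quad(\PSU(4,2),27),\]
where $n$ is a prime in the second case.

Suppose first that $S$ has such a subgroup. In the second case we have $\gcd(n,s-1)\le2$, because otherwise $i>n$ and $i\equiv n\pmod{n^2}$. It follows that $|\HH_2(S)|\le2$ unless $S=A_7$. Moreover, at most one odd index $i$ occurs for a given $S$. So for $S\ne A_7$ at most two prime divisors of $|S|$ are not free.

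Now suppose that $S$ has no such subgroup. If $|\HH_2(S)|$ has a prime divisor greater than $3$, then $S$ is $\PSL(n,s)$ or $\PSU(n,s)$ with $n\ge5$, and $|\HH_2(S)|$ divides $s^2-1$. Then the defining characteristic and an odd prime divisor of $s^2+1$ are free. Otherwise all prime divisors greater than $3$ are free.

It remains to consider $A_7$ and the eight simple groups whose order has only three prime divisors (see \cite{HL}). The groups $\PSL(2,8)$, $\PSL(2,17)$, $\PSL(3,3)$ and $\PSU(3,3)$ have the free primes $\{2,7\}$, $\{3,17\}$, $\{2,3\}$ and $\{2,3,7\}$ respectively. The others are the stated exceptions.
\end{proof}

Three of the exceptions are removed by a closer look at the subgroup $T$.

\begin{Lem}\label{lemaffine}
Let $A$ be $q$-uniform with $q\in\{5,7\}$. Suppose that every non-abelian composition factor of $G$ of order divisible by $q$ is $A_5$ if $q=5$, and is $\PSL(2,7)$ or $A_7$ if $q=7$. Then $G$ is $q$-solvable.
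\end{Lem}
\begin{proof}
The hypothesis on composition factors is inherited by sections. Let $G$ be a counterexample of minimal order, and let $M$ be a minimal invariant subgroup. By Lemma~\ref{lemred}\eqref{redcop} and Lemma~\ref{lemsocle}, $M$ is elementary abelian of order $q^n$ for some $n$. Let $\Omega$ be the set of simple $A[M]$-modules. By Lemma~\ref{lemred}, $\Sigma$ is transitive on $\Omega$ and the point stabilizers in $G$ are $q$-solvable. In particular, $|\Omega|>1$.

The commutator in $\widehat M$ defines an alternating form on $M$ with invariant radical. This form is degenerate since $|\Omega|>1$, and so $A[M]$ is commutative. Hence $\Omega$ is an affine space over the $\FF_q$-vector space $W:=\Hom(M,k^\times)$. Every symmetry acts by an affine map whose linear part is a scalar multiple of the contragredient of its action on $M$. Thus $\Sigma$ acts irreducibly on $W$.

Let $\overline G\unlhd\overline\Sigma$ be the permutation groups induced on $\Omega$. Then $\overline G$ is not $q$-solvable. Choose a minimal normal subgroup $N$ of $\overline\Sigma$ inside $\overline G$. It has no fixed point, so $q$ divides $|N|$ (otherwise take the average of an orbit). If $N$ is a $q$-group, then it centralizes $W$ and is the full group of translations, both by irreducibility. Then $\overline G$ is the product of $N$ and a point stabilizer, and hence $q$-solvable. This is a contradiction.

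Therefore $N$ has a direct factor $S$ which is one of the three listed groups. Since $S$ is subnormal in $\overline\Sigma$, its orbit lengths divide $q^n$. As $|S|_q=q$, every point of $\Omega$ is fixed by a subgroup $H<S$ of index $q$. There are at most $2q$ such subgroups, and they are isomorphic to $A_4$, $S_4$ or $A_6$. Each $H$ is a non-abelian $q'$-group acting faithfully on $W$. By Maschke's theorem, its fixed space has codimension at least $2$. This gives the contradiction $q^n\le2q\cdot q^{n-2}$.
\end{proof}

\begin{Prop}\label{propA6}
If $A$ is uniform and $G$ is not solvable, then $p=5$ and every non-abelian composition factor of $G$ is isomorphic to $A_6$.
\end{Prop}
\begin{proof}
By Lemma~\ref{lemsylow} and Proposition~\ref{propfactor}, no non-abelian composition factor has a free prime different from $p$. So $p\in\{3,5\}$ by Lemma~\ref{lemfree}. If $p=3$, the only candidates are $A_5$ and $\PSL(2,7)$, and both are excluded by Lemma~\ref{lemaffine}. If $p=5$, then $A_7$ is excluded by Lemma~\ref{lemaffine} with $q=7$, and $\PSU(4,2)$ is excluded by Proposition~\ref{propfactor} with $q=2$.
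\end{proof}

\section{The composition factor \texorpdfstring{$A_6$}{A6}}\label{secA6}

Let $E=6.A_6$ be the Schur cover of $A_6\cong\PSL(2,9)$, and let $\zeta$ generate $\FF_9^\times$. The matrices
\[v:=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad w:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\]
generate a Sylow $2$-subgroup $D\cong Q_{16}$ of $\SL(2,9)$. We identify $D$ with its lift to $E$ and put $t:=v^2$. Let $\beta\in\Aut(E)=\Aut(A_6)$ be the Frobenius automorphism followed by conjugation with $\diag(\zeta,1)$. Then
\begin{equation}\label{eqbeta}
\beta(v)=v^3,\qquad\beta(w)=vw,\qquad\beta(t)=t^{-1},\qquad\beta^2(x)=txt^{-1}\quad(x\in E).
\end{equation}
The automorphisms of $E$ which centralize $\Z(E)$ form the group $\Inn(E)\langle\beta\rangle\cong M_{10}$ (see \cite{Atlas}). Since the Sylow $2$-subgroups of $A_6$ are self-normalizing, those which also normalize $D$ act on $D$ as elements of $\Inn(D)\langle\beta\rangle$.

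As $\beta$ does not fix $t$, there is no extension $E.2$ inducing $\beta$. This is the obstruction used in \cite{Sambale}. There it is applied to an element $a$ which normalizes every factor of a central product $E_1*\ldots*E_m$, on the grounds that $a$ fixes the $E_1$-part of $a^2$. However, this part is fixed only modulo $\Z(E_1)$. For example, let $\beta$ act diagonally on $E_1*E_2$. Its square is conjugation by $t_1t_2$, and it fixes $t_1t_2$ although it inverts both factors. So the corresponding extension $(E_1*E_2).2$ exists. The following proposition provides an obstruction for every $m$.

\begin{Prop}\label{propquat}
Let $p\ne2$, and let $B$ be a twisted group algebra of a finite group $P$. Let $D_1,\ldots,D_m$ with $m\ge1$ be copies of $D$ consisting of homogeneous units, such that:
\begin{enumerate}[(i)]
\item $D_i\cap k^\times=\Z(D_i)$ for all $i$, the $D_i$ commute pairwise, and their images in $P$ generate a direct product $N$.
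\item Conjugation by any homogeneous unit permutes the $D_i$. If it normalizes $D_1$, it induces an element of $\Inn(D_1)\langle\beta\rangle$.
\end{enumerate}
Then $B$ is not a simple algebra.
\end{Prop}
\begin{proof}
For $I\subseteq\{1,\ldots,m\}$ let $B_I$ be the subalgebra generated by the $D_i$ with $i\in I$. Then $B[N]=\bigotimes_iB_{\{i\}}$, and $B_{\{i\}}$ is a product of two algebras of $2\times2$ matrices. The central element $z_i:=v_i+v_i^{-1}$ acts on these two factors as $\sqrt2$ and $-\sqrt2$. Every isomorphism $D_i\to D_j$ sends $z_i$ to $\pm z_j$, and $\beta(z_1)=-z_1$. Let $e_i\in B_{\{i\}}$ be the primitive central idempotent with $z_ie_i=\sqrt2e_i$, and put
\[e:=e_1e_2\cdots e_m,\qquad e':=(1-e_1)e_2\cdots e_m.\]
Let $C$ be the group of homogeneous units which centralize $D_1$. The central product $D_1C$ spans $B[H]$ for some subgroup $H\ge N$. Let $\theta$ be the algebra automorphism of $B[H]$ which acts as $\beta$ on $D_1$ and trivially on $C$. Then $\theta(e)=e'$.

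\textbf{Step 1:} A homogeneous intertwiner.\\
Suppose that $B=\End_k(U)$. The $B[H]$-module $U^{\dim U}\cong B$ is free. By the Krull--Schmidt theorem, $U$ is therefore isomorphic to its twist by $\theta$. So there is a unit $c\in B$ with $cx=\theta(x)c$ for all $x\in B[H]$.

Let $y$ be a non-zero component of $ce$ with respect to the grading by $P/N$. Then
\begin{equation}\label{eqy}
ye=y,\qquad yx=\theta(x)y\quad(x\in B[N]).
\end{equation}
Write $y=du$, where $d\in B[N]$ and $u$ is a homogeneous unit, and let $\gamma$ be conjugation by $u$. By \eqref{eqy}, $d=e'd=d\gamma(e)$, and so $\gamma(e)=e'$.

Define the permutation $\pi$ by $\gamma(D_i)=D_{\pi(i)}$. Applying $\gamma$ to $z_ie=\sqrt2e$, we find
\[\gamma(z_i)=\begin{cases}-z_{\pi(i)}&\text{if }\pi(i)=1,\\z_{\pi(i)}&\text{otherwise}.\end{cases}\]
Let $I$ be the cycle of $\pi$ containing $1$, let $n:=|I|$, and let $J$ be the complement of $I$. Then $\gamma^n(z_1)=-z_1$, so $\gamma^n$ acts on $D_1$ as an element of the coset $\Inn(D_1)\beta$. For $x\in D_1$, replacing $(d,u)$ by $(dx^{-1},xu)$ composes this automorphism with conjugation by $x$. Hence we may assume that $\gamma^n$ acts as $\beta$ on $D_1$.

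\textbf{Step 2:} An element $h$ which commutes with $y$.\\
With $t=v_1^2\in D_1$ we define
\[s:=t\,\gamma(t)\cdots\gamma^{n-1}(t),\qquad h:=u^{2n}s^{-1}.\]
Since $\gamma^n(t)=t^{-1}=-t$, we have $\gamma(s)=-s$ and therefore
\begin{equation}\label{eqanti}
huh^{-1}=-u.
\end{equation}
By \eqref{eqbeta}, $\gamma^{2n}$ acts on $\gamma^j(D_1)$ as conjugation by $\gamma^j(t)$. Thus $h$ centralizes $B_I$. On $B_J$ it acts as $\gamma^{2n}$, and $\gamma$ fixes $e_J:=\prod_{j\in J}e_j$. It follows that $h\in C$ and that $h$ commutes with $e$. Hence $h$ commutes with $ce$. By \eqref{eqanti}, conjugation by $h$ preserves the component $B[N]u$, and we conclude that $hyh^{-1}=y$.

\textbf{Step 3:} $h$ anticommutes with $y$.\\
On the matrix algebra $e_JB_J$, the automorphism $\gamma$ is conjugation by some unit $a$ of $e_JB_J$. In particular $\gamma(a)=a$, so $h$ commutes with $a$. By \eqref{eqy}, $d\gamma(x)=xd$ for all $x\in e_JB_J$. This means that $da\in B_I\otimes e_JB_J$ centralizes $e_JB_J$, and hence $da\in B_Ie_J$. Therefore $h$ commutes with $da$ and with $d$. Now \eqref{eqanti} gives $hyh^{-1}=-y$, which contradicts Step~2.
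\end{proof}

\begin{Prop}\label{propeven}
If $A$ is a uniform twisted group algebra of a non-solvable group $G$, then $l(A)$ is even.
\end{Prop}
\begin{proof}
Let $G$ be a counterexample of minimal order. By Proposition~\ref{propA6}, $p=5$ and all non-abelian composition factors of $G$ are isomorphic to $A_6$. Let $M$ be a minimal invariant subgroup.

Suppose that $M$ is an $r$-group for a prime $r$, and let $V$ and $T$ be as in Lemma~\ref{lemred}. If $r=p$, then $l(A[M])=1$ and $T=G$. Otherwise $|G:T|$ is a power of $r$ by Lemma~\ref{lemred}\eqref{redq}. Since $A_6$ has no proper subgroup of prime power index, $T/M$ is not solvable. But $A_V$ is uniform and $l(A_V)$ is odd, contrary to the choice of $G$.

Hence $M=S_1\times\ldots\times S_m$ with $S_i\cong A_6$. Lemma~\ref{lemsocle} for $q=2$ and $q=3$ shows that $E_i:=\widehat{S_i}'$ is isomorphic to $E$. Let $P$ be a Sylow $2$-subgroup of $G$, and let $D_i$ be the Sylow $2$-subgroup of $E_i\cap\widehat P$. We identify $(E_i,D_i)$ with $(E,D)$. A homogeneous unit of $A[P]$ which normalizes $D_1$ also normalizes $E_1$, and it centralizes the scalars $\Z(E_1)$. So it acts on $D_1$ as an element of $\Inn(D_1)\langle\beta\rangle$. By Proposition~\ref{propquat}, the semisimple algebra $A[P]$ is not simple. On the other hand, $l(A[P])=l(A)_2=1$ by Lemma~\ref{lemsylow}.
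\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainorbit}]
Let $R:=kG$, graded by $G/Z$, and let $V$ be a $kZ$-module affording $\lambda$. Then $R_V$ is a twisted group algebra of $G/Z$ with $l(R_V)=|\IBr(G|\lambda)|$. The stabilizer of $(Z,\lambda)$ acts on $R_V$ by symmetries, so $R_V$ is uniform. Now apply Propositions~\ref{propA6} and \ref{propeven}.
\end{proof}

\section{Applications to arbitrary fields}\label{secfields}

Let $K$ be a field with algebraic closure $k$, and let $R$ be a twisted group algebra of $G$ over $K$. The group $\Gamma:=\Aut(k/K)$ acts on $A:=k\otimes_KR$ by symmetries which are trivial on $G$.

If $\overline R$ is a simple quotient of $R$ with center $L$, then the simple modules of $k\otimes_K\overline R$ correspond to the $K$-embeddings $L\to k$. These form one $\Gamma$-orbit. Hence the simple $R$-modules correspond to the $\Gamma$-orbits of simple $A$-modules.

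\begin{proof}[Proof of Theorem~\ref{mainfield}]
Suppose that $R$ has only one simple module and that $G$ is not solvable. Then $A$ is uniform. By Proposition~\ref{propA6}, part (i) holds and $K$ has characteristic $5$.

Let $Q$ be a Sylow $3$-subgroup of $G$. The class of $A[Q]$ in $\HH^2(Q,k^\times)\cong\Hom(\HH_2(Q),k^\times)$ takes its values in $K^\times$. If $K$ has no primitive third root of unity, this class is trivial and $A[Q]$ has a module of dimension $1$. Then $A[Q]$ is commutative by Lemma~\ref{lemsylow}, contradicting Proposition~\ref{propfactor}. Therefore $\FF_{25}\subseteq K$.

Let $P$ be a Sylow $2$-subgroup of $G$, and assume that every element of $K$ is a square. Then $K^\times$ contains all roots of unity of $2$-power order, and the quotient by them is uniquely $2$-divisible. So $R[P]$ is defined by a cocycle whose values have $2$-power order. It is thus a quotient of the group algebra of a finite $2$-group, for which $K$ is a splitting field. Consequently, $\Gamma$ fixes every simple $A[P]$-module. Lemma~\ref{lemsylow} now shows that $l(A)$ is odd, contradicting Proposition~\ref{propeven}.

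Conversely, let $\FF_{25}\subseteq K$ and let $a\in K$ be a non-square. Let $\lambda\colon\Z(E)\to K^\times$ be a faithful character, and let $R_0$ be the corresponding direct factor of $KE$. It is a twisted group algebra of $A_6$. By \eqref{eqbeta}, $\beta$ induces an automorphism of $R_0$ with $\beta^4=1$. We define
\[R:=\bigoplus_{i=0}^3R_0x^i,\qquad x^4=a,\qquad xy=\beta(y)x\quad(y\in R_0).\]
This is a twisted group algebra of $A_6\rtimes\langle\beta\rangle$, a group of order $1440$.

The algebra $A_0:=k\otimes_KR_0$ has exactly two simple modules $V_1$ and $V_2$, both of dimension $6$ (see \cite{ModAtlas}). They are fixed by $\Gamma$, because the orders of the $5$-regular elements of $E$ divide $24=|\FF_{25}^\times|$. The restriction of $V_i$ to $D$ is a sum of three modules of dimension $2$, on each of which $v+v^{-1}$ acts as $\pm\sqrt2$. So the two signs occur with different multiplicities. Since $\beta$ negates $v+v^{-1}$, it interchanges $V_1$ and $V_2$. (This also verifies the example mentioned after Theorem~\ref{mainorbit}.)

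By \eqref{eqbeta}, the element $s:=x^2t^{-1}$ centralizes $A_0$ and satisfies
\[s^2=-a,\qquad xsx^{-1}=-s.\]
Hence $A_0\oplus A_0x^2=A_0\otimes k[s]$ has four simple modules $V_i^\pm$, where $s$ acts on $V_i^\pm$ as $\pm\sqrt{-a}$. Conjugation by $x$ permutes them with the orbits
\[\{V_1^+,V_2^-\}\qquad\text{and}\qquad\{V_1^-,V_2^+\}.\]
By Clifford theory, $A=k\otimes_KR$ has exactly two simple modules, one over each orbit. Since $-1$ is a square in $\FF_5$, the element $-a$ is not a square in $K$. So some element of $\Gamma$ sends $V_i^+$ to $V_i^-$ and thereby interchanges the two orbits. It follows that $R$ has only one simple module.
\end{proof}

For $K=\FF_{25}$, the homogeneous units of this algebra form a finite non-solvable group $H$ with central subgroup $K^\times$. Exactly one simple $KH$-module lies over the identity character of $K^\times$. Thus \cite[Theorem~1]{Sambale} becomes false if the algebraically closed field is replaced by $\FF_{25}$.

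The last proof uses the known fact that a semisimple twisted group algebra in characteristic $p$ forces $p\nmid|G'|$ (compare \cite{AR}). We include the short argument.

\begin{proof}[Proof of Corollary~\ref{mainsimple}]
Let $R$ be a simple twisted group algebra of $G$ over $K$, and suppose that $G$ is not solvable. By Theorem~\ref{mainfield}, $K$ has characteristic $5$ and $5$ divides $|G'|$. The radical of $R[G']$ generates a nilpotent ideal of $R$, so $R[G']$ is semisimple.

By Schur's theorem, the commutator subgroup $C$ of the group of homogeneous units is finite. It maps onto $G'$, and the kernel $C\cap K^\times$ is a $5'$-group. Hence $R[G']$ is a direct factor of $KC$. The radical of a group algebra is compatible with field extensions, so $k\otimes_KR[G']$ is a semisimple direct factor of $kC$. Its simple modules are projective $kC$-modules, and their dimensions are divisible by $|G'|_5$. Therefore $|G'|_5^2$ divides $\dim R[G']=|G'|$, a contradiction.
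\end{proof}

\end{document}
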